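\documentclass{birkjour}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\sg{\Gamma_G}
\newcommand\diam{\mathrm{diam}}
\newcommand\cX{\mathcal{X}}
\newcommand\cU{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The diameter of the soluble graph of an alternating group]{The soluble graph of an alternating\\ group has diameter at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-abelian finite simple group, and let $\sg$ be its soluble graph, in which two non-identity elements of $G$ are adjacent when they generate a soluble subgroup. We determine the diameter of $\sg$ for every alternating group $G=A_n$ with $n \ge 9$. It is $4$ if $n \in \{p,p+1\}$ for a prime $p \equiv 3 \pmod 4$ and $n$ is not a power of $2$, and it is $3$ otherwise. Hence infinitely many finite simple groups have a soluble graph of diameter at least $4$. This settles a problem left open by Burness, Lucchini and Nemmi (2023), who reached the same conclusion on the assumption that there are infinitely many Sophie Germain primes.
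\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite insoluble group. The \emph{soluble graph} $\sg$ has as its vertices the elements of $G$ outside the soluble radical, and distinct vertices $x$ and $y$ are adjacent if and only if $\langle x,y\rangle$ is soluble. The notation $x \sim y$ will mean that $x$ and $y$ are equal or adjacent. Distance in $\sg$ is denoted by $d(x,y)$, and the diameter by $\diam(\sg)$.

This graph was studied in 2020 by Bhowal, Nongsiang and Nath \cite{bhowal}. In the same year, Akbari, Lewis, Mirzajani and Moghaddamfar \cite{akbari} proved that it is connected with diameter at most $11$, and remarked that they knew of no example with diameter greater than $3$. Burness, Lucchini and Nemmi \cite{bln} lowered the bound to $5$ in 2023, and showed that a diameter greater than $3$ can occur only when $G$ is almost simple modulo its soluble radical. They also found finitely many simple groups with $\diam(\sg) \ge 4$, the smallest being $\mathrm{M}_{12}$. Whether there are infinitely many was left open.

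Their evidence for a positive answer came from the alternating groups. They proved in \cite[Theorem 2]{bln} that the following hold for $G=A_n$ with $n \ge 9$.
\begin{enumerate}[label={(\alph*)}]
\item \label{bln1} $\diam(\sg) \ge 3$, with equality unless $n \in \{p,p+1\}$ for a prime $p \equiv 3 \pmod 4$.
\item \label{bln2} $\diam(\sg) \ge 4$ if $n \in \{11,12,19,20,23,24,31,43,44,47,48,59,60\}$.
\end{enumerate}
They also showed that the diameter is exactly $4$ for $n \in \{11,12\}$, and that it is $4$ or $5$ if $n=2q+1$ for a Sophie Germain prime $q \ge 5$ \cite[Theorem 4]{bln}. The last result yields infinitely many examples only if there are infinitely many such primes, which is not known.

Here we complete the calculation of the diameter for the alternating groups, and so obtain an infinite family unconditionally.

\begin{thm}
\label{thm:main}
Let $G=A_n$, with $n \ge 9$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
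\item \label{main1} $\sg$ has diameter $3$ or $4$.
\item \label{main2} $\diam(\sg)=4$ if and only if $n \in \{p,p+1\}$ for a prime $p \equiv 3 \pmod 4$ and $n$ is not a power of $2$.
\end{enumerate}
In particular, $\diam(\sg)=4$ for infinitely many finite simple groups $G$.
\end{thm}

For $5 \le n \le 8$, the diameter is at most $3$ by \cite[Remark 3]{bln}.

Our strategy is the one that Freedman \cite{freedman} used for the intersection graph of a finite simple group. Any two involutions generate a dihedral group, so long distances can arise only from subgroups of odd order. (This observation is also central to \cite{herzog} and \cite{bln}.) Those subgroups are then treated by counting. In the baby monster, Freedman bounds the distance between conjugates of $47{:}23$ from above by finding two subgroups too large to meet trivially. He bounds it from below by finding a set so small that a suitable conjugate avoids it. For us, the role of $47{:}23$ is played by the normaliser $p{:}\frac{p-1}{2}$ of a $p$-cycle. The large sets consist of double transpositions, and the small sets consist of colourings of the $n$ points.

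\begin{rem}
Estimating the probability that two permutations preserve a common subset or partition goes back to Dixon \cite{dixon}; see \cite{eg} for asymptotic results when the cycle types are prescribed. Proposition \ref{prop:count} below is similar in spirit to the character bound of Fomin and Lulov \cite{fl}. We need explicit estimates that hold for all $p \ge 67$, as this is the first prime not dealt with by \ref{bln2}, and we prove these directly. The only results that we take from \cite{bln} for Theorem \ref{thm:main} are \ref{bln1} and \ref{bln2}.
\end{rem}

\begin{rem}
Lee and Rekv\'enyi \cite{lr} have found alternating groups whose intersection graph has diameter $4$. If only soluble subgroups are allowed as vertices, then the diameter can be larger: it is exactly $5$ for each group in Theorem \ref{thm:main}\ref{main2} with $p \ge 67$. Indeed, a path of length $4$ in $\sg$ gives a path of length at most $5$ between any soluble subgroups containing its ends. On the other hand, Proposition \ref{prop:nbrs}\ref{nbrs2} and \eqref{eq:goal} below give two subgroups of order $p$ at distance at least $5$.
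\end{rem}

We do not determine which simple groups of Lie type have $\diam(\sg) \ge 4$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Throughout this section, $p \ge 11$ is a prime with $p \equiv 3 \pmod 4$, the set $\Omega$ has size $n \in \{p,p+1\}$, and $G=A_n$ is the alternating group on $\Omega$. We use two theorems of Galois \cite[II.3.2, II.3.6]{huppert}. A primitive soluble permutation group has prime power degree, and acts by affine transformations on a vector space over a prime field. In particular, a transitive soluble group of degree $p$ has a normal subgroup of order $p$.

Given a $p$-cycle $x \in G$, we identify its support with $\mathbb{F}_p$ so that $x$ is the map $\xi \mapsto \xi+1$. Then $M:=N_G(\langle x\rangle)$ consists of the maps $\xi \mapsto \mu\xi+\nu$ with $\mu$ a nonzero square. It has odd order $p(p-1)/2$, and each of its non-identity elements fixes at most two points of $\Omega$.

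We first show that the $p$-cycles are the only possible obstacles to the dihedral argument.

\begin{prop}
\label{prop:nbrs}
Let $x$ be a non-identity element of $G$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item \label{nbrs1} If $x$ is not a $p$-cycle, or if $n$ is a power of $2$, then $x \sim z$ for some involution $z \in G$.
\item \label{nbrs2} If $x$ is a $p$-cycle and $n$ is not a power of $2$, then every soluble subgroup of $G$ containing $x$ lies in $N_G(\langle x\rangle)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $|x|$ is odd. Suppose that $x$ is not a $p$-cycle. Let $t_1$ be an involution that inverts one nontrivial cycle of $x$ and fixes all points outside that cycle. If $x$ has a second nontrivial cycle, define $t_2$ in the same way for it. If not, then $x$ is a cycle of length at most $p-2$, and we let $t_2$ be a transposition of two fixed points of $x$. In both cases, $\langle x,t_1,t_2\rangle$ lies in a direct product of dihedral and cyclic groups. At least one of the involutions $t_1$, $t_2$ and $t_1t_2$ is an even permutation, and we take it as $z$.

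Suppose now that $x$ is a $p$-cycle and that $n=p+1$ is a power of $2$. We can identify $\Omega$ with $\mathbb{F}_n$ so that $x$ is multiplication by a primitive element. Any nontrivial translation $z$ is then an even involution, and $\langle x,z\rangle$ lies in the soluble group $\mathrm{AGL}_1(n)$.

(ii) Let $H$ be a soluble subgroup containing $x$. If $H$ preserves the support of $x$, then it acts faithfully and transitively on these $p$ points, and so normalises $\langle x\rangle$. Otherwise, $n=p+1$ and $H$ is $2$-transitive. The even number $n$ is then a prime power, contrary to hypothesis.
\end{proof}

The next proposition will allow us to join two $p$-cycles through a single involution.

\begin{prop}
\label{prop:half}
Let $x$ be a $p$-cycle, and let $\Lambda$ be a subset of its support with $|\Lambda| \ge p-1$. Then more than half of the double transpositions $z$ with support in $\Lambda$ satisfy $d(x,z) \le 2$.
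\end{prop}

\begin{proof}
Set $h:=(p-1)/2$. Let $\mathcal{D}$ be the set of double transpositions with support in $\mathbb{F}_p$, and let $\mathcal{E}:=\{z \in \mathcal{D} \mid d(x,z) \le 2\}$. Fix a transposition $\tau=(\alpha,\beta)$ of $\mathbb{F}_p$. It occurs as a cycle of exactly $\binom{p-2}{2}=(2h-1)(h-1)$ elements of $\mathcal{D}$.

The map $\nu \mapsto (\beta-\nu)/(\alpha-\nu)$ is a bijection from $\mathbb{F}_p\setminus\{\alpha,\beta\}$ to $\mathbb{F}_p\setminus\{0,1\}$, so it takes a non-square value at exactly $h$ points. Let $\nu$ be one of these. The stabiliser $M_\nu$ is cyclic of order $h$, and $\alpha$ and $\beta$ lie in distinct regular orbits of $M_\nu$. The $M_\nu$-conjugates of $\tau$ therefore have pairwise disjoint supports, and so $\langle \tau,M_\nu\rangle$ is metabelian. For each non-identity $y \in M_\nu$, it follows that $\tau\tau^y \in \mathcal{D}$ and $x \sim y \sim \tau\tau^y$.

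As $\nu$ varies, we obtain $h(h-1)$ distinct elements $y$. No non-identity element of $M$ preserves $\{\alpha,\beta\}$, since $|M|$ is odd and only the identity fixes two points of $\mathbb{F}_p$. Hence the transpositions $\tau^y$ are also distinct, and $\tau$ is a cycle of at least $h(h-1)$ elements of $\mathcal{E}$. Summing over $\tau$ gives
$$|\mathcal{E}|/|\mathcal{D}| \ge h/(2h-1) > 1/2.$$
This proves the result if $\Lambda=\mathbb{F}_p$. Both $\mathcal{D}$ and $\mathcal{E}$ are invariant under $\langle x\rangle$, which is transitive on $\mathbb{F}_p$. Thus, in each of these sets, the proportion of elements that fix a given point of $\mathbb{F}_p$ is $(p-4)/p$. The case $|\Lambda|=p-1$ follows.
\end{proof}

For the lower bound, we require three further propositions, in which we assume that $p \ge 67$. A \emph{type} is a pair $(k,m)$ of positive integers such that either
\begin{itemize}
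\item $k=1$ and $n/3 \le m \le n/2$; or
\item $k \ge 3$ is a prime power dividing $m$, and $2n/3 < m \le n$.
\end{itemize}
For each type, fix a vector space $V$ of order $k$ over a prime field. Let $\Sigma$ be the full affine group of $V$, acting on $V \cup \{*\}$ and fixing the extra symbol $*$. (If $k=1$, then $\Sigma$ is trivial.) A \emph{colouring} of type $(k,m)$ is a map $\varphi\colon \Omega \to V \cup \{*\}$ under which each point of $V$ has exactly $s:=m/k$ preimages. The symmetric group $S_n$ acts transitively on the set $\cX$ of these colourings, and
$$|\cX|=\binom{n}{m}X, \quad\text{where } X:=\frac{m!}{(s!)^k}.$$
We say that $a \in S_n$ \emph{respects} $\varphi$ if there exists $\sigma \in \Sigma$ such that
\begin{equation}
\label{eq:respect}
\varphi(\omega^a)=\varphi(\omega)^\sigma \quad \text{for all } \omega \in \Omega.
\end{equation}

\begin{prop}
\label{prop:colour}
Let $H$ be a soluble subgroup of $S_n$ generated by elements of odd order. Then there is a colouring, of some type, that is respected by every element of $H$.
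\end{prop}

\begin{proof}
Suppose that every orbit of $H$ has size at most $2n/3$. Then some union of orbits has size between $n/3$ and $2n/3$. Either this set or its complement defines a suitable colouring with $k=1$.

Otherwise, let $\Delta$ be an orbit of size $m>2n/3$. Choose a system of $k \ge 2$ blocks in $\Delta$, possibly singletons, on which $H$ acts primitively. Since $H$ has no subgroup of index $2$, we have $k \ge 3$. As $H$ is soluble, the set of blocks can be identified with $V$ so that $H$ induces a subgroup of $\Sigma$. We map each point of $\Delta$ to its block, and all other points to $*$.
\end{proof}

\begin{prop}
\label{prop:count}
Let $a \in S_n$ have odd prime order $r$ and at most two fixed points. Then $a$ respects at most $2c\,|\Sigma|\,|\cX|^{1/r}$ colourings of type $(k,m)$, where
$$c:=\begin{cases} 1 & \text{if } k=1,\\ (3n/2)^{1/3} & \text{if } k>1 \text{ and } r=3,\\ n & \text{if } k>1 \text{ and } r \ge 5.\end{cases}$$
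\end{prop}

\begin{proof}
We fix $\sigma \in \Sigma$, and show that at most $2c|\cX|^{1/r}$ colourings $\varphi$ satisfy \eqref{eq:respect}. We may assume that there is at least one, so that $\sigma^r=1$.

Let $N$ be the number of $r$-cycles of $a$. The set $\varphi^{-1}(V)$ is invariant under $a$. It therefore consists of $K:=\lfloor m/r\rfloor$ of these cycles and $f:=m-rK \le 2$ fixed points. There are at most $\binom{N}{K}$ choices for the $K$ cycles, and
\begin{equation}
\label{eq:binom}
\binom{N}{K}^r \le \binom{rN}{rK} \le \binom{n}{m}.
\end{equation}
Once $\varphi$ is known on the support of $a$, the multiset of its values on the fixed points is determined, so there are at most two ways to complete $\varphi$. This proves the result if $k=1$.

Now let $k>1$, and suppose that $\sigma$ has $u$ cycles of length $r$ and $v$ fixed points on $V$. The preimage of an $r$-cycle of $\sigma$ consists of $s$ cycles of $a$, each of which can be mapped onto it in $r$ ways. The preimage of a fixed point of $\sigma$ consists of $w:=\lfloor s/r\rfloor$ cycles of length $r$ and $s-rw$ fixed points of $a$. Thus $k=ru+v$, $K=su+wv$ and $f=v(s-rw)$, and the number of possibilities for $\varphi$ on the $K$ chosen cycles is
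$$Q:=\frac{K!\,r^{su}}{(s!)^u(w!)^v}.$$
Since $(rw)! \le (r^ww!)^r$ and $m!/(rK)! \ge s^f$, we obtain
$$\frac{Q^r}{X}=\frac{(r^KK!)^r}{m!}\left(\frac{s!}{(r^ww!)^r}\right)^{v} \le \frac{(r^KK!)^r s^f}{m!} \le \frac{(r^KK!)^r}{(rK)!}.$$
If $r=3$, then the right-hand side is
$$\prod_{i=1}^K \frac{9i^2}{(3i-1)(3i-2)} \le \frac92\prod_{i=2}^K\frac{i}{i-1}=\frac{9K}{2} \le \frac{3n}{2}.$$
For any $r$, the right-hand side is at most $(rK)^r \le n^r$, because $(ri)^r \le ri(ri+1)\cdots(ri+r-1)$ for $1 \le i<K$. Hence $Q \le cX^{1/r}$, and \eqref{eq:binom} gives $2\binom{N}{K}Q \le 2c|\cX|^{1/r}$.
\end{proof}

\begin{prop}
\label{prop:size}
If $k=1$, then $|\cX| \ge (27/4)^{n/3}/(n+1)$. If $k>1$, then $|\cX| \ge 3^n|\Sigma|^3/(120n^2)$.
\end{prop}

\begin{proof}
Of the $n+1$ terms in the binomial expansion of $\big(\frac mn+\frac{n-m}{n}\big)^n$, the largest is the one with coefficient $\binom nm$. So if $k=1$, then
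$$(n+1)|\cX| \ge \Big(\frac nm\Big)^m\Big(\frac{n}{n-m}\Big)^{n-m}.$$
The right-hand side increases with $m$ on the interval $[n/3,n/2]$, and equals $(27/4)^{n/3}$ at $m=n/3$.

Assume now that $k>1$. Then $m \ge 45$, and $\binom nm \ge 3^{n-m}$ since $n-m<n/3$. It therefore suffices to prove that
\begin{equation}
\label{eq:X}
120m^2X \ge 3^m|\Sigma|^3.
\end{equation}
The number $X$ is the largest of $\binom{m+k-1}{k-1}$ multinomial coefficients whose sum is $k^m$, and so $X \ge k^m/\binom{m+k-1}{k-1}$. If $k=3$, then $|\Sigma|=6$, and \eqref{eq:X} holds because $108(m+1)(m+2) \le 120m^2$.

For $k \ge 4$, set $t:=\log_2k$. Then $|\Sigma| \le k^{t+1}$ and $\log_2(120m^2)>17.8$. Hence \eqref{eq:X} will follow if the quantity
$$E:=\log_2(X/3^m)+17.8-3t(t+1)$$
is positive. Suppose first that $k \le 16$. As $\binom{m+k-1}{k-1}(\frac{9}{10})^m(\frac1{10})^{k-1} \le 1$, we have $X/3^m \ge (3k/10)^{45}10^{1-k}$. Thus
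$$E \ge 45(t-1.74)-3.33(2^t-1)+17.8-3t(t+1).$$
This function of $t$ is concave, and is positive at $t=2$ and at $t=4$, so $E>0$.

Suppose finally that $k>16$. Here $X \ge (k!)^s \ge (k/e)^m$, and so
$$E \ge m(t-3.03)+17.8-3t(t+1).$$
If $t \le 6$, then we replace $m$ by $45$, and obtain a concave function that is positive at $t=4$ and at $t=6$. If $t>6$, then $m \ge 2^t \ge 9(t+1)$ and $t-3.03>t/3$. In both cases, $E>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \ref{bln1}, the diameter is always at least $3$, and we need only consider $n \in \{p,p+1\}$ with $p$ as above. Let $x$ and $x'$ be vertices of $\sg$.

If $x \sim z$ and $x' \sim z'$ for involutions $z$ and $z'$, then $\langle z,z'\rangle$ is dihedral or of order $2$. Hence $x \sim z \sim z' \sim x'$ and $d(x,x') \le 3$. By Proposition \ref{prop:nbrs}\ref{nbrs1}, this applies whenever neither vertex is a $p$-cycle. It applies to all pairs if $n$ is a power of $2$, and so in that case $\diam(\sg)=3$. We assume from now on that $n$ is not a power of $2$ and that $x$ is a $p$-cycle, and we set $M:=N_G(\langle x\rangle)$.

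\medskip

\noindent (i) \emph{The upper bound.} By Proposition \ref{prop:half}, there is an involution at distance at most $2$ from $x$. If $x'$ is not a $p$-cycle, then some involution is at distance at most $1$ from $x'$, and it follows that $d(x,x') \le 4$.

If $x'$ is a $p$-cycle, let $\Lambda$ be the intersection of the supports of $x$ and $x'$, so that $|\Lambda| \ge p-1$. Proposition \ref{prop:half} applies to both $x$ and $x'$. Two subsets that each contain more than half of a set must meet, so some double transposition is at distance at most $2$ from both vertices. Again $d(x,x') \le 4$, and therefore $\diam(\sg) \le 4$.

\medskip

\noindent (ii) \emph{The lower bound.} If $p<67$, then $p \in \{11,19,23,31,43,47,59\}$ and $n \ne 32$, and so $\diam(\sg) \ge 4$ by \ref{bln2}. Let $p \ge 67$. We will find $g \in S_n$ such that
\begin{equation}
\label{eq:goal}
\langle a,b\rangle \text{ is insoluble for all } a \in M\setminus\{1\} \text{ and } b \in M^g\setminus\{1\}.
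\end{equation}
By Proposition \ref{prop:nbrs}\ref{nbrs2}, the neighbours of $x$ lie in $M$, and those of $x^g$ lie in $M^g$. Thus \eqref{eq:goal} implies that $d(x,x^g) \ge 4$.

For each type, let $\cU$ be the set of colourings in $\cX$ that are respected by some element of $M$ of prime order. If \eqref{eq:goal} fails, then it fails for elements $a$ and $b$ of prime order, and these orders are odd. Proposition \ref{prop:colour} then shows that $\cU \cap \cU^g \ne \varnothing$ for some type. We will bound the probability of this event when $g$ is chosen uniformly at random.

Fix a type. Set $\kappa:=1$ if $k=1$, and $\kappa:=(3n/2)^{1/3}$ otherwise. A colouring respected by an element is also respected by its powers, so we need only consider one generator of each subgroup of $M$ of prime order. There are at most $p$ such subgroups for each prime. Furthermore, at most $1+\log_5p \le n/16$ primes greater than $3$ divide $|M|$. Proposition \ref{prop:count} therefore gives
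$$|\cU| \le 2p\,|\Sigma|\,|\cX|^{1/3}(\kappa+\varepsilon),$$
where $\varepsilon:=\frac{n}{16}|\cX|^{-2/15}$ if $k=1$, and $\varepsilon:=\frac{n^2}{16}|\cX|^{-2/15}$ otherwise. By Proposition \ref{prop:size} and the fact that $|\Sigma| \ge 6$ when $k>1$, we have
$$\varepsilon \le \frac{n}{16}\left(\frac{(27/4)^{n/3}}{n+1}\right)^{-2/15} \quad\text{or}\quad \varepsilon \le \frac{n^2}{16}\left(\frac{3^n}{n^2}\right)^{-2/15},$$
respectively. These bounds decrease for $n \ge 67$, and at $n=67$ they are less than $0.03$ and $0.05$. Hence
\begin{equation}
\label{eq:U}
|\cU| \le 2.1\,n\kappa\,|\Sigma|\,|\cX|^{1/3}.
\end{equation}

Since $S_n$ is transitive on $\cX$, the expected size of $\cU\cap\cU^g$ is $|\cU|^2/|\cX|$. The group $\Sigma$ acts semiregularly on $\cX$ by permuting the colours, and it preserves both $\cU$ and $\cU^g$. Thus a nonempty intersection has at least $|\Sigma|$ elements, and by \eqref{eq:U},
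$$\mathbb{P}(\cU\cap\cU^g \ne \varnothing) \le \frac{|\cU|^2}{|\Sigma|\,|\cX|} \le 4.41\,n^2\kappa^2\,|\Sigma|\,|\cX|^{-1/3}.$$

It remains to sum over the types, using Proposition \ref{prop:size}. There are at most $n/6+1$ types with $k=1$, and their total contribution is at most
$$4.41\,n^2\Big(\frac n6+1\Big)(n+1)^{1/3}\Big(\frac{27}{4}\Big)^{-n/9}.$$
For $k>1$, there are at most $n/3+1$ values of $m$, each with at most $\log_2n$ prime power divisors $k$. These types contribute at most
$$4.41\,n^2\Big(\frac{3n}{2}\Big)^{2/3}\Big(\frac n3+1\Big)(\log_2n)(120n^2)^{1/3}\,3^{-n/3}.$$
Both expressions decrease for $n \ge 67$, and at $n=67$ they are less than $0.67$ and $0.12$, respectively. As the sum is less than $1$, some $g \in S_n$ satisfies $\cU\cap\cU^g=\varnothing$ for every type. This element satisfies \eqref{eq:goal}, and so $\diam(\sg)=4$.

\medskip

Finally, there are infinitely many primes $p \equiv 3 \pmod 4$, and we have shown that the soluble graph of $A_p$ has diameter $4$ for each such $p \ge 11$.
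\end{proof}

\end{document}
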